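\documentclass[12pt]{amsart}

\usepackage{hyperref}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{}[theorem]

\newcommand{\del}{\backslash}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cU}{\mathcal{U}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\ex}{ex}

\begin{document}

\sloppy

\title[Frame matroids and lifted-graphic matroids]{The large $6$-connected excluded minors for frame matroids and for lifted-graphic matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We describe all sufficiently large $6$-connected excluded minors for the classes of frame matroids and lifted-graphic matroids. Each class has infinitely many $6$-connected excluded minors, but only finitely many $7$-connected ones. We also show that the number of excluded minors with at most $n$ elements is doubly exponential in $n$.
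\end{abstract}

\maketitle

\section{Introduction}

A {\em frame matroid} is a restriction of a matroid in which every element is spanned by at most two members of one fixed basis. A {\em lifted-graphic matroid} is a matroid of the form $N\del e$ where $N/e$ is graphic. These two minor-closed classes are due to Zaslavsky~\cite{Zas}.

Chen and Geelen~\cite{CG} found an infinite sequence of excluded minors for each class, and suggested that the large excluded minors might nevertheless have an explicit description. We give such a description in the $6$-connected case. Connectivity is in the sense of Tutte.

A {\em Kempe graph} is a graph $H$ with a partition into stable sets $V_1,\ldots,V_4$, and with {\em terminals} $t_i\in V_i$, such that $V_i\cup V_j$ induces a path $P_{ij}$ from $t_i$ to $t_j$ whenever $i<j$. Its edge set is partitioned into
\[ L_1=P_{12}\cup P_{34},\qquad L_2=P_{13}\cup P_{24},\qquad L_3=P_{14}\cup P_{23}.\]
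Consider the spanning forests of $H$ with exactly two components. The bases of $M^F(H)$ are those in which both components contain a terminal, other than $L_1,L_2,L_3$. The bases of $M^L(H)$ are those in which both components contain an odd number of terminals, together with $L_1,L_2,L_3$.

\begin{theorem}\label{main-frame}
A sufficiently large $6$-connected matroid is an excluded minor for the class of frame matroids if and only if it is $M^F(H)$ for some Kempe graph $H$.
\end{theorem}

\begin{theorem}\label{main-lifted}
A sufficiently large $6$-connected matroid is an excluded minor for the class of lifted-graphic matroids if and only if it is $M^L(H)$ for some Kempe graph $H$.
\end{theorem}

This leads to the exact connectivity up to which the theorems of Chen and Geelen remain true. Throughout, $\cM$ denotes either one of the two classes, and matroids are counted up to isomorphism.

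\begin{theorem}\label{threshold}
The class $\cM$ has infinitely many $k$-connected excluded minors if and only if $k\le 6$. Moreover, every graphic matroid is a minor of a $6$-connected excluded minor for $\cM$.
\end{theorem}

Our construction also shows how numerous the excluded minors are.

\begin{theorem}\label{count}
There is a constant $c>0$ such that, for all sufficiently large $n$, the class $\cM$ has at least $2^{2^{cn}}$ excluded minors that have at most $n$ elements and branch-width at least $cn$.
\end{theorem}

Both bounds are optimal up to the value of $c$, since an $n$-element set carries at most $2^{2^n}$ matroids. As a by-product, the two conjectures in~\cite{CG} that bound the branch-width of the excluded minors do not hold. We do not characterize the excluded minors that fail to be $6$-connected.

Chen and Whittle~\cite{CW} had the idea of changing the rank of a spanning pair of chordless cycles. Chen and Geelen~\cite{CG} made two such changes in a projection of a graphic matroid, and Section~\ref{sec-construction} builds directly on their method. DeVos, Funk, and Pivotto~\cite{DFP} studied the excluded minors for frame matroids that are not $3$-connected, and Funk and Mayhew~\cite{FM} proved that both classes have finitely many excluded minors of each rank. For the larger class of quasi-graphic matroids, Chen~\cite{Chen} proved that $U_{3,7}$ and $U_{4,7}$ are the only $9$-connected excluded minors. Like Chen, we look for vertices that occur in every framework. Related uniqueness results appear in~\cite{CDFP,DF,Sli}.

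\section{Preliminaries}

Undefined terms are as in Oxley~\cite{Oxley}. We write $A+e$ and $A-e$ for adding and removing an element, and we often identify a subgraph with its edge set. A {\em link} is an edge with distinct ends, and $\delta(v)$ is the set of edges incident with $v$. The {\em girth} of a matroid is the size of a smallest circuit, and $\lambda(A)=r(A)+r(E-A)-r(E)$.

In this paper a {\em framework} for a matroid $N$ is a connected graph $G$, with edge set $E(N)$ and exactly $r(N)$ vertices, such that
\begin{equation}\label{axiom}
\text{for each vertex $v$, no link at $v$ lies in $\cl(E(G-v))$.}
\end{equation}
The {\em star} of $v$ is $E(N)-\cl(E(G-v))$. It is contained in $\delta(v)$, and it contains a cocircuit and all the links at $v$. By~\cite[Lemma~3.7]{GGW}, these graphs are frameworks in the sense of Geelen, Gerards, and Whittle. A cycle of $G$ is {\em balanced} if it is a circuit of $N$, and a subgraph is {\em balanced} if all its cycles are. Bowler, Funk, and Slilaty~\cite[Theorem~1.2]{BFS} proved the following.

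\begin{theorem}\label{BFS}
The unbalanced cycles of a framework for $N$ can be partitioned into sets $\cU_1$ and $\cU_2$, with each member of $\cU_1$ meeting each member of $\cU_2$, so that the circuits of $N$ are the balanced cycles, the thetas with no balanced cycle, the pairs of unbalanced cycles with exactly one common vertex, the pairs of disjoint cycles in $\cU_1$, and the pairs of disjoint cycles in $\cU_2$ together with a minimal path joining them.
\end{theorem}

Hence a connected subgraph on $k$ vertices has rank $k-1$ if it is balanced and rank $k$ otherwise. A subgraph with more edges than vertices is dependent.

A {\em bracelet} is a union of two vertex-disjoint unbalanced cycles. When $\cM$ is the class of frame matroids, we call a set {\em bad} if it is dependent. When $\cM$ is the class of lifted-graphic matroids, we call it {\em bad} if it is independent. We use the following facts.

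\begin{itemize}
\item[(F1)] A bracelet that shares a cycle with a bad bracelet is bad. If $G$ has an unbalanced loop and a bad bracelet, then all its bracelets are bad.
\item[(F2)] A matroid having a framework with no bad bracelet is in $\cM$. Every connected member of $\cM$ with at least two elements has such a framework.
\item[(F3)] Contracting a link gives a framework for the corresponding minor, as does deleting edges so as to leave a connected unbalanced graph.
\item[(F4)] If a connected graph with edge set $E(N)$ and $r(N)+1$ vertices satisfies~\eqref{axiom}, then $N$ is its cycle matroid.
\end{itemize}
Here (F1) is immediate from Theorem~\ref{BFS}. Fact (F2) is Zaslavsky's description of the two classes by biased graphs, where we identify two vertices if the graph is balanced. Fact (F4) is due to Seymour~\cite{Sey}. See~\cite{GGW} for proofs of (F2)--(F4).

A basis $B$ is {\em free} if $B+e$ is a circuit for every $e\notin B$. Removing a free basis from the list of bases gives a matroid~\cite{CW}. This is called {\em tightening}, and it reverses the relaxation of a circuit-hyperplane.

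\section{The construction}\label{sec-construction}

Let $H$ be a connected simple graph with four distinct terminals $t_1,\ldots,t_4$. A {\em linkage} is a union of two disjoint paths whose ends are the terminals. Its {\em type} is the resulting pairing of the terminals. It is {\em rigid} if both paths are induced and together they cover $V(H)$. For each of the three types $\tau$, let $H_\tau$ be obtained from $H$ by identifying the terminals that are paired by $\tau$.

Append a column $p$, supported on the terminals, to the signed incidence matrix of $H$, and contract $p$. Call the resulting matroid $N_0$. In the frame case we take $p=(1,1,1,-3)$ over the reals, so a set of edges spans $p$ if and only if one of its components contains every terminal. Then every linkage is independent in $N_0$, and every rigid linkage is a free basis. In the lifted-graphic case we take $p=(1,1,1,1)$ over $GF(2)$. Then every linkage is a circuit, and every rigid linkage is a circuit-hyperplane.

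Given a set $\cL$ of rigid linkages, obtain $M(H,\cL)$ from $N_0$ by tightening, respectively relaxing, each member of $\cL$. Rigid linkages all have the same degree at each vertex, so any two differ in more than two edges, and these operations do not interfere with each other. Only the members of $\cL$ change rank, and they are precisely the bad linkages. For a Kempe graph, $M(H,\{L_1,L_2,L_3\})$ is $M^F(H)$, respectively $M^L(H)$.

It is clear from the matrix that each $H_\tau$ satisfies~\eqref{axiom} for $N_0$. The sets involved in~\eqref{axiom} are not rigid linkages, so $H_\tau$ is also a framework for $M(H,\cL)$. Its bracelets are the linkages of type $\tau$.

We call $\cL$ {\em critical} if it contains a linkage of each type and, for each edge $e$, there are types $\sigma$ and $\tau$ such that $e$ lies in every member of $\cL$ of type $\sigma$ and in no member of type $\tau$.

\begin{theorem}\label{construction}
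If $|V(H)|\ge 14$ and $\cL$ is critical, then $M(H,\cL)$ is an excluded minor for $\cM$.
\end{theorem}

This gives the ``if'' parts of Theorems~\ref{main-frame} and~\ref{main-lifted}. It follows from the next two lemmas. The first, on proper minors, is proved as in~\cite{CG}.

\begin{lemma}\label{easy}
If $\cL$ is critical, then $M(H,\cL)\del e$ and $M(H,\cL)/e$ are in $\cM$ for every edge $e$.
\end{lemma}

\begin{proof}
Let $\cL^\tau$ consist of the members of $\cL$ that do not have type $\tau$. Applying (F2) to $H_\tau$ shows that $M(H,\cL^\tau)\in\cM$. With $\sigma$ and $\tau$ as in the definition, $M(H,\cL)\del e=M(H,\cL^\sigma)\del e$ and $M(H,\cL)/e=M(H,\cL^\tau)/e$.
\end{proof}

\begin{lemma}\label{key}
Suppose that $|V(H)|\ge14$, and that $L_1,L_2,L_3$ are rigid linkages of different types with each edge lying in one or two of them. Let $N$ be a matroid that has all three graphs $H_\tau$ as frameworks, and in which $L_1,L_2,L_3$ are bad. Then $N\notin\cM$.
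\end{lemma}

\begin{proof}
Let $E=E(H)$ and $r=r(N)=|V(H)|-2=|L_i|$. The {\em weight} of an edge is the number of the $L_i$ that contain it. Thus $E$ has weight $3r$, and $\delta(v)$ has weight $3$ if $v$ is a terminal and weight $6$ otherwise.

Each path in each $L_i$ has at least four vertices. Otherwise at most eight edges outside $L_i$ would meet it, whereas each of the nine or more non-terminals on the other path sends such an edge to it. So the terminals are pairwise non-adjacent, and every non-terminal has a non-terminal neighbour.

A path between two terminals that avoids the other two remains a path in some $H_\tau$, and so is independent. Therefore $L_i$ is a bracelet in the framework of its own type. That framework shows that $L_i-f+e$ is a basis whenever $f\in L_i$ and $e\notin L_i$. It follows that a non-empty proper separator of $N$ would equal $L_i$ or $E-L_i$ for every $i$. Hence $N$ is connected.

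\begin{claim}\label{cocircuits}
A cocircuit $D$ of weight at most $6$ is either $\delta(v)$ for a non-terminal $v$, or $\delta(t_i)\cup\delta(t_j)$ with $i\ne j$.
\end{claim}

\begin{proof}[Subproof.]
The weight of $E-L_i$ is $\sum_j|L_j-L_i|=\sum_j|L_i-L_j|\ge r$, so $D$ does not contain $E-L_i$. As $D$ meets every basis $L_i-f+e$, we have $|D\cap L_i|\ge2$. Thus $|D\cap L_i|=2$ for each $i$.

Consider a component of $H\del D$ with at most one terminal. For each $i$, its vertices form a subpath of $L_i$, so by rigidity its edges lie in $L_i$. It is therefore a single vertex. If a non-terminal is isolated, or if two terminals are, then we are done.

Two possibilities remain. In the first, one component contains every vertex except perhaps one terminal. It is then connected, spanning, and unbalanced in some $H_\tau$, contrary to $r(E-D)<r$. In the second, there are exactly two components, each with two terminals. Let $L_i$ pair the terminals in the same way. One path of $L_i$ lies within a single component. The other component then lies within the other path and contains its ends, so it equals that path. This gives the contradiction $E-L_i\subseteq D$.
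\end{proof}

Let $G$ be any framework for $N$. At each of its $r$ vertices the edges have total weight at least $6$. Since $E$ has weight $3r$, equality always holds and $G$ is loopless. So every $\delta_G(v)$ is one of the sets in~\ref{cocircuits}. An edge of $H$ between non-terminals lies in only two of those sets, so $\delta_H(v)$ occurs for every non-terminal $v$. The remaining two vertices of $G$ must correspond to complementary pairs of terminals. Hence $G=H_\tau$ for some $\tau$, and $G$ has a bad bracelet. Now apply (F2).
\end{proof}

\section{Two families of examples}

A {\em cable} is a graph with left terminals $s_1,s_2$ and right terminals $s_3,s_4$ whose edge set is partitioned into two rigid linkages: a {\em straight} one, joining $s_1$ to $s_3$ and $s_2$ to $s_4$, and a {\em crossed} one, joining $s_1$ to $s_4$ and $s_2$ to $s_3$. The smallest cable is $K_{2,2}$.

\begin{lemma}\label{cable}
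A graph $\Gamma$ with $q$ edges and no isolated vertex is a minor of a cable with $16q+4$ edges.
\end{lemma}

\begin{proof}
Let $m=2q+1$. Number the half-edges of $\Gamma$ from $1$ to $2q$, consecutively at each vertex. Let $\pi$ fix $m$ and exchange the two halves of each edge. Take the paths $a_1c_1a_2c_2\cdots a_mc_m$ and $b_1d_{\pi(1)}\cdots b_md_{\pi(m)}$ as the straight linkage, and the paths $a_1d_1\cdots a_md_m$ and $b_1c_1\cdots b_mc_m$ as the crossed linkage. Contract each set $\{a_i,b_i,c_i,d_i\}$ to a vertex $i$. Then $i$ is adjacent to $i+1$ and to $\pi(i)$ for each $i<m$, which gives a $\Gamma$-minor.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{count}]
Let $H_0$ be the graph, with ten vertices and eighteen edges, that is the union of the following linkages:
\[
\begin{array}{lll}
A_1: & t_1y_3y_2u_1t_4, & t_2y_1u_3u_2t_3;\\
A_2: & t_2y_1y_3u_2t_4, & t_3y_2u_1u_3t_1;\\
A_3: & t_3y_2y_1u_3t_4, & t_1y_3u_2u_1t_2.
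\end{array}
\]
They are rigid and have different types, and each edge lies in one or two of them. Regard the $4$-cycle $t_1y_3y_1u_3$ as a cable with $(s_1,s_2,s_3,s_4)=(t_1,y_1,y_3,u_3)$. It meets $A_1$ and $A_3$ in its straight linkage, and it meets $A_2$ in its crossed linkage. In each case the two edges lie on different paths of $A_i$.

Obtain $H$ by replacing this $4$-cycle with a chain of $2k+1$ cables, in which the right terminals of each are the left terminals of the next. We use the cable of Lemma~\ref{cable} and $2k$ copies of $K_{2,2}$, so $|E(H)|=18+16q+8k$. Extend $A_1$ by using the straight linkage in every cable, and extend $A_2$ by using the crossed linkage in every cable. There are $4^k$ ways to extend $A_3$ by using the crossed linkage in an even number of cables and the straight linkage in the others. All these extensions are rigid.

Each edge of the chain lies in exactly one of the extensions of $A_1$ and $A_2$. So those two, together with any non-empty set of extensions of $A_3$, form a critical set. Theorem~\ref{construction} gives $2^{4^k}-1$ distinct excluded minors on $E(H)$. Each has the cycle matroid of $H-t_4$ as a restriction, and so has $M(\Gamma)$ as a minor.

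Take $k=\lfloor n/20\rfloor$, and let $\Gamma$ be a bridgeless cubic expander with between $n/64$ and $n/32$ edges. Its tree-width, and hence its branch-width, is linear in $n$~\cite{GM}. The matroid $M(\Gamma)$ has the same branch-width as $\Gamma$~\cite{HM,MT}. An isomorphism class contains at most $n!$ of our matroids, and the theorem follows.
\end{proof}

We next show that $6$-connected examples exist.

\begin{lemma}\label{exist}
Every graphic matroid is a minor of a $6$-connected matroid $M(H,\{L_1,L_2,L_3\})$, where $H$ is a Kempe graph with at least $14$ vertices.
\end{lemma}

\begin{proof}
Call a graph {\em closed} if it has a partition into four stable sets, any two of which induce a cycle. For example, $K_4$ with every edge doubled is closed. A closed graph is $6$-regular. It is also $6$-edge-connected, because every cut meets at least three of the six cycles.

Let $B$ be closed. Orient its edges, give them distinct labels $\gamma(e)$ that are powers of $2$, and choose a large prime $q$. The {\em lift} of $B$ has vertex set $V(B)\times\mathbb Z_q$, with $(u,x)$ joined to $(v,x+\gamma(e))$ for each edge $e$ from $u$ to $v$. Every cycle of $B$ has non-zero net label, so its preimage is a single cycle. Therefore the lift is closed and has larger girth than $B$. Thus, for any $g\ge10^5$, we may choose $B$ to have girth at least $g$. Let $C$ be a lift of $B$.

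\begin{claim}\label{unbreakable}
If $X\subseteq V(C)$ and $|X|\le 60$, then one component of $C-X$ contains all but at most $10800$ vertices of $C$.
\end{claim}

\begin{proof}[Subproof.]
We may assume that $X\neq\emptyset$. Let $Y$ be its image in $B$, and suppose that deleting the bridges of $B-Y$ leaves $k$ components. At least six edges of $B$ leave each, so $6k\le 2k+360$. Hence at most $180$ vertices of $B$ lie on no cycle of $B-Y$. Fix a cycle $K$ of $B-Y$, and let $C_0$ be the component of $C-X$ containing its preimage. A path from a vertex $b$ to $K$ lifts to $q$ disjoint paths, so $C_0$ misses at most $60$ vertices over $b$. If $b$ lies on a cycle of $B-Y$, then the vertices over $b$ lie in one component of $C-X$, and $C_0$ misses none.
\end{proof}

If $|X|\le2$, then every component of $C-X$ contains a cycle. So $C$ is $3$-connected.

In each cycle $C[V_i\cup V_j]$ choose an edge $x_{ij}x_{ji}$, where $x_{ij}\in V_i$. As $q$ is large, we may take these six edges to be pairwise at distance at least $g$. Delete them to get $C'$. For each $i$, add a terminal $t_i$ adjacent to the three vertices $x_{ji}$. The result is a Kempe graph $H$. Let $M=M(H,\{L_1,L_2,L_3\})$.

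Every circuit of $M$ contains a cycle of $H$ or a path between terminals, so $M$ has girth at least $g-1$. By~\ref{cocircuits}, every cocircuit has at least six elements. Also $M(C')$ is a restriction of $M$. A graph with minimum degree at least three and sufficiently large girth has any given complete graph as a minor~\cite{Tho}. It remains to prove that $M$ is $6$-connected.

Suppose that $\lambda_M(A)<\min\{5,|A|,|E(M)-A|\}$. If $A$ were independent, then $\lambda_M(A)=r^*(A)\ge\min\{5,|A|\}$. So $A$, and likewise its complement, has at least $g-1$ elements. Restricting to $C'$ and restoring the six deleted edges gives a partition $(A_1,A_2)$ of $E(C)$ with $|A_i|\ge g-13$ and $\lambda_{M(C)}(A_1)\le10$.

Let $X$ be the set of vertices meeting both parts. Summing over the components $K$ of $C[A_1]$ and $C[A_2]$, we have
\[\lambda_{M(C)}(A_1)-1=\sum_K\left(\tfrac12|V(K)\cap X|-1\right).\]
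A single edge contributes $0$. By $3$-connectivity, every other component has at least three vertices in $X$, and so contributes at least $|V(K)\cap X|/6$. Each vertex of $X$ lies in a component of the latter kind, so $|X|\le54$. The edges meeting the large component of $C-X$ all lie in one part. By~\ref{unbreakable}, the other part has at most $32400$ edges, a contradiction.
\end{proof}

\section{Comparing frameworks}

A set of vertices in a framework is {\em blocking} if it meets every unbalanced cycle other than the loops.

\begin{lemma}\label{sep}
Let $J$ be a $k$-connected unbalanced subgraph of a framework for a matroid $N$ of girth at least $6$, where $k\le4$. Let $(A,B)$ be a partition of $E(J)$ with $\lambda_{N|E(J)}(A)=\ell\le k-2$ and $|A|,|B|>\ell$. Then either
\begin{itemize}
\item[(i)] one part has exactly $\ell+1$ edges and the other is balanced, or
\item[(ii)] $\ell=k-2$ and both parts are balanced.
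\end{itemize}
In either case some $\ell+1$ vertices meet every unbalanced cycle of $J$.
\end{lemma}

\begin{proof}
Let $\mu=\lambda_{M(J)}(A)$. The rank of a set in $N$ is at least its rank in $M(J)$, and is larger if the set is unbalanced. So $\mu\le\ell+1$, with equality only if both parts are balanced.

If $\mu=k-1$, then (ii) holds. Form a graph whose nodes are the components of $J[A]$ and $J[B]$ and whose edges are their shared vertices. It is connected and has cycle rank $\mu$, so deleting $\mu$ of its edges leaves a tree. Every cycle of $J$ avoiding those $\mu$ vertices lies within one part.

Suppose that $\mu\le k-2$. As $M(J)$ is vertically $k$-connected~\cite[Section~8.6]{Oxley}, one part, say $B$, contains a spanning tree. Then $\ell=r(A)-1$ if $B$ is balanced, and $\ell=r(A)$ otherwise. Since $r(A)\ge\min\{|A|,5\}$, we get (i). Take one end of each edge of $A$.
\end{proof}

\begin{lemma}\label{weak}
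Let $G$ and $G'$ be frameworks for a matroid $N$ of girth at least $6$, with $G$ being $4$-connected. Suppose that the star of $v\in V(G)$ is not a star of $G'$. Then $G$ has a blocking set of size at most $3$, and $G-v$ has no $K_{2,4}$ subgraph.
\end{lemma}

\begin{proof}
Let $r=r(N)$ and $J=G-v$. We may assume that $J$ is unbalanced, and so has rank $r-1$. Let $K$ be the spanning subgraph of $G'$ with edge set $E(J)$.

\begin{claim}\label{dichotomy}
If $N|E(J)$ is connected, then either
\begin{itemize}
\item[(a)] $K$ is connected and $N|E(J)=M(K)$, or
\item[(b)] each component of $K$ has at least two vertices, is unbalanced in $G'$, and is one side of a $2$-separation of $N|E(J)$.
\end{itemize}
\end{claim}

\begin{proof}[Subproof.]
If $K$ is connected, then its rank shows that it is balanced. Suppose that $K$ is disconnected. If a component has only one vertex $v'$, then it has at most one edge. As $N|E(J)$ has no coloop, $E(J)\subseteq\cl(E(G'-v'))$, so $v$ and $v'$ have the same star, a contradiction. Since $N|E(J)$ is connected, the ranks of the components sum to more than $r-1$. So they sum to $r$, and (b) follows.
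\end{proof}

The edges of a $K_{2,4}$ subgraph form a series extension of $U_{2,4}$, with rank $6$. Suppose that $N|E(J)$ has a $1$- or $2$-separation. Then Lemma~\ref{sep} supplies the blocking set, and shows that neither part contains a $4$-cycle. A $K_{2,4}$ subgraph would therefore be split into two independent sets, giving $\lambda\ge8-6=2$, which is impossible.

We may now assume that (a) holds, so $J$ has no $K_{2,4}$ subgraph. Let $u\in V(J)$ be such that $J-u$ is unbalanced. The spanning subgraph $K_u$ of $K$ with edge set $E(J-u)$ has exactly two components. By~\eqref{axiom}, each link of $J$ at $u$ joins them. Call $u$ {\em plain} if one component is a single vertex.

\begin{claim}\label{plain}
If every vertex of $J$ is plain, then $\{v\}$ is blocking.
\end{claim}

\begin{proof}[Subproof.]
The isolated vertex of $K_u$ meets, in $K$, all the links at $u$ and only edges at $u$. These vertices are therefore distinct for distinct $u$. So each cycle of links of $J$ is a cycle of $K$, and is balanced.
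\end{proof}

Suppose that $G$ has no blocking set of size at most $3$. Then each $J-u$ is unbalanced and, by Lemma~\ref{sep}, each $N|E(J-u)$ is connected. So every vertex is plain, and~\ref{plain} gives a contradiction.
\end{proof}

For the rest of the paper, $M$ is a sufficiently large $6$-connected excluded minor for $\cM$, and $r=r(M)$. All circuits and cocircuits of $M$ have at least six elements. So, in a framework for $M$ or for a restriction of $M$, a subgraph with more edges than vertices has at least six edges. In particular, each vertex lies in at most one cycle of length at most two.

For each element $e$, use (F2) to fix a framework $G_e$ for $M\del e$ with no bad bracelet. The last remark shows that $r$ is large. If deleting $k$ vertices disconnects a framework, then the edges meeting one of the components form a set with $\lambda\le k$, and both this set and its complement contain cocircuits. Hence each $G_e$ is $4$-connected, and every framework for $M$ is $5$-connected. Every framework for $M$ has a bad bracelet.

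Let $X(G)$ denote the union of the blocking pairs of vertices of $G$.

\begin{lemma}\label{pairs}
No framework $G$ for $M$ has a blocking vertex. If $G$ has at most one loop, then $X(G)$ is empty, or is a blocking pair, or is a set $\{w,a,b\}$ where $\{w,a\}$ and $\{w,b\}$ are blocking.
\end{lemma}

\begin{proof}
Suppose that $\{w\}$ is blocking. Since $G$ has a bracelet, it has a loop. By (F1), the bracelets are all dependent or all independent. In the first case, move every loop to $w$. In the second, replace each loop at a vertex $z\ne w$ by a link $zw$, as in~\cite{DF}. By Theorem~\ref{BFS}, condition~\eqref{axiom} still holds. The new framework has no bracelet, a contradiction.

For a set $W$ of at most four vertices, let $T_W$ be a spanning tree of $G-W$ together with one edge from each vertex of $W$ to $G-W$. The fundamental cycle of a link with respect to $T_W$ meets $W$ only in ends of that link.

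Suppose that no vertex lies in all blocking pairs. Then two such pairs are disjoint, or three form a triangle. Let $W$ be their union. Each link with at most one end in $W$ is spanned by $T_W$, since its fundamental cycle avoids a blocking pair. So the hyperplane $\cl(T_W)$ omits at most four links and one loop, which is impossible.

Finally, suppose that $\{w,a\}$, $\{w,b\}$, and $\{w,c\}$ are distinct blocking pairs, with union $W$. The fundamental cycle of each link of $G-w$ avoids one of these pairs. So the links of $G-w$ are spanned by a tree, and $\{w\}$ is blocking, a contradiction.
\end{proof}

\begin{lemma}\label{fixed}
Let $G$ and $G'$ be frameworks for $M$, where $G$ has at most one loop. Then the star of each vertex of $G-X(G)$ is a star of $G'$.
\end{lemma}

\begin{proof}
Suppose that this fails for $v$, and keep the notation of the proof of Lemma~\ref{weak}. Now $J$ is $4$-connected, and every $J-u$ has an unbalanced cycle that is not a loop. By Lemma~\ref{sep}, $M|E(J)$ is connected, so~\ref{dichotomy} applies.

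\begin{claim}\label{nota}
Outcome {\rm(a)} does not occur.
\end{claim}

\begin{proof}[Subproof.]
Suppose that it does. For a plain vertex $z$, let $S_z$ consist of the isolated vertex of $K_z$. If $z$ is not plain, then $M|E(J-z)$ is disconnected. By Lemma~\ref{sep}, it consists of a coloop $g_z$, which is a link of $J$, and the cycle matroid of the $2$-connected graph $(J-z)\del g_z$. So $g_z$ forms a component of $K_z$, and we let $S_z$ be its set of ends in $K$. In both cases:
\begin{itemize}
\item each link of $J$ at $z$ has, in $K$, exactly one end in $S_z$;
\item each edge of $K$ meeting $S_z$, other than $g_z$, is incident with $z$ in $J$.
\end{itemize}

By~\ref{plain}, some vertex $u$ is not plain. Let $g_u=ab$ in $J$. Each of $S_a$ and $S_b$ has exactly one vertex in $S_u$. If $a$ were plain, then every link at $a$ other than $g_u$ would end at $u$, whereas $a$ has at least four neighbours. So $a$ is not plain, and $g_a$ is incident with $u$. The same holds for $b$. There are two cases.

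First, suppose that $S_a$ and $S_b$ contain different vertices of $S_u$. Then every link at $u$ is $g_a$ or $g_b$, or ends at $a$ or $b$. So $u$ has exactly four neighbours. They include $a$ and $b$, and $g_a=uc$ with $c\notin\{a,b\}$.

Second, suppose that $S_a$ and $S_b$ contain the same vertex $s$ of $S_u$. We have $g_a\ne g_b$, as otherwise every link at $a$ would end at $b$. Hence $g_a=ub$ and $g_b=ua$. The triangle $\Delta=\{g_u,g_a,g_b\}$ of $J$ equals $\delta_K(s)$, because any further edge at $s$ would be incident with all of $u,a,b$.

In both cases $u$ is adjacent to both ends of $g_u$, and the same is true with $a$ in place of $u$. In the first case this gives five edges on $\{u,a,b,c\}$, which is impossible. So the second case holds. Write $S_z=\{s,s_z\}$ for $z\in\{u,a,b\}$.

In $G'$, at least three edges at $s$ lie outside $\Delta$, and these are incident with $v$ in $G$. By the girth, at most one of them meets $\{s_u,s_a,s_b\}$ in $G'$, and at most one edge of $G$ joins $v$ to $\{u,a,b\}$. Choose one, $d$, that does neither. Let $B=E(J)-\Delta$, which has rank $r-2$. The hyperplane $\cl(B+d)$ omits at least three edges of $\delta_G(v)$. Choose one, $d'$, that avoids $\{u,a,b\}$ in $G$. Then choose $z\in\{u,a,b\}$ so that $d'$ avoids $s_z$ in $G'$.

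The subset $B_z=E(J-z)-g_z$ of $B$ has rank $r-3$, and $B+d+d'$ has rank $r$. So $B_z+d+d'$ has rank $r-1$. This set avoids $z$ in $G$ and avoids $s_z$ in $G'$. Thus $\cl(E(G-z))=\cl(E(G'-s_z))$. But $g_z$ lies in the first set and is a link at $s_z$ in $G'$, a contradiction.
\end{proof}

So (b) holds. By Lemma~\ref{sep}, some component of $K$ has just two edges $g$ and $h$, and $J\del\{g,h\}$ is balanced. As $M|E(J)$ has no coloop, $g$ and $h$ are parallel links in $G'$. As $v\notin X(G)$, they are vertex-disjoint links in $G$. Since $|X(G)|\le3$, we may assume that $g$ has an end $z\notin X(G)$. Now $h\in E(G-z)$ and $g\notin\cl(E(G-z))$. Therefore the star of $z$ is not a star of $G'$. By~\ref{nota}, outcome (b) holds for $z$ as well. But then the component containing $h$ is unbalanced in $G'$, and so spans $g$, a contradiction.
\end{proof}

\section{Extending frameworks}

We have not yet shown that $M$ has a framework. Call an element $f$ {\em extendable} if there are at most two vertices $v$ of $G_f$ with $f\notin\cl(E(G_f-v))$. In that case, add $f$ to $G_f$ with those vertices as its ends, or as a loop anywhere if there are none. This gives a framework $G_f^+$ for $M$, and $f$ lies in every bad bracelet of $G_f^+$.

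\begin{lemma}\label{loops}
No edge other than $f$ is a loop of $G_f^+$.
\end{lemma}

\begin{proof}
Suppose that there is another loop, at $z$. By Lemma~\ref{pairs}, $G_f^+-z$ has rank $r-1$. Either $z$ is an end of $f$ or $E(G_f-z)$ spans $f$, so $G_f-z$ also has rank $r-1$ and is unbalanced. Thus some bracelet avoids $f$, and it is bad by (F1), a contradiction.
\end{proof}

An edge $f$ of a graph $\Gamma$ is {\em thick} if its ends are joined by four internally disjoint paths in $\Gamma\del f$.

\begin{lemma}\label{thick}
If $M(\Gamma)$ is a restriction of $M$, then every thick edge $f$ of $\Gamma$ is extendable.
\end{lemma}

\begin{proof}
Let $P_1,\ldots,P_4$ be the paths, and let $P$ be their union. Each $P_i\cup P_j$ is a circuit, so $G_f[P]$ has minimum degree at least two. It has at least $r(P)=|P|-3$ vertices, so $\sum_v(\deg(v)-2)\le6$ in this graph.

Each $P_i$ spans $f$. So, if $f$ is not extendable, then three vertices of $G_f$ meet every $P_i$. These three must have degree one in each $P_i$, and all other vertices of $G_f[P]$ have degree two. The edges at a vertex of degree two lie in the same $P_i$, since a circuit has no vertex of degree one. Thus $G_f[P_1]$ has exactly three vertices of odd degree, which is impossible.
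\end{proof}

\begin{lemma}\label{findthick}
Let $\Gamma$ be a graph of girth at least $6$ with at most $b$ vertices of degree less than $5$, and let $Z$ be a subgraph of maximum degree at most $2$. If $|E(\Gamma)|-2|V(\Gamma)|\ge140b+70$, then some edge outside $Z$ is thick.
\end{lemma}

\begin{proof}
Let $\ex(\Gamma)=|E(\Gamma)|-2|V(\Gamma)|$. A vertex has {\em defect} $2$ if its degree is at most $3$, defect $1$ if its degree is $4$, and defect $0$ otherwise. We prove the conclusion whenever the total defect is at most an integer $D$ and either
\begin{itemize}
\item[($\alpha$)] $D=14$ and $\Gamma$ has a subgraph of minimum degree at least $3$, or
\item[($\beta$)] $D\ge15$ and $\ex(\Gamma)\ge70(D-14)-7$.
\end{itemize}
The lemma follows with $D=\max\{15,2b\}$. Take a smallest counterexample. Deleting a vertex of degree at most $2$ preserves the hypotheses, so the minimum degree is at least $3$.

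We claim that some edge $x_1x_2\notin Z$ has both ends of degree at least $5$. Suppose not, and let $n=|V(\Gamma)|$. Then $|E(\Gamma)|\le4D+n$, which rules out ($\beta$). In case ($\alpha$), at least $n-14$ vertices have defect $0$, and each sends at least three edges to vertices of positive defect. So $3(n-14)\le56$, and $n\le32$. The average degree $d$ is at least $\max\{3,5-14/n\}$, and the Moore bound for irregular graphs~\cite{AHL} gives $n\ge2(d^2-d+1)$. We obtain successively $n\ge14$, $n\ge26$, and $n\ge33$, a contradiction.

By Menger's theorem, $\Gamma\del x_1x_2$ is an edge-disjoint union of graphs $\Gamma_1$ and $\Gamma_2$, without isolated vertices, that share a set $Y$ of at most three vertices, where $x_i\in V(\Gamma_i)-Y$. Let $D_i$ be $7$ plus the total defect, in $\Gamma$, of $V(\Gamma_i)-Y$. Then $\Gamma_i$ has total defect at most $D_i$, and $D_1+D_2\le D+14$.

Suppose that $D_i\le14$. Then at most three vertices of $V(\Gamma_i)-Y$ have degree $3$ in $\Gamma_i$, and none has smaller degree. So $2\ex(\Gamma_i)=\sum_v(\deg(v)-4)\ge-3-9$. Also $\Gamma_i$ has at least seven vertices, since $x_i$ has four neighbours and one of them has two more. If we could repeatedly delete vertices of degree at most $2$ until seven remained, then at least eight edges would remain, contrary to the girth. So $\Gamma_i$ satisfies ($\alpha$).

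Otherwise $D_1,D_2\ge15$. Then $\Gamma$ satisfies ($\beta$), and $\ex(\Gamma_1)+\ex(\Gamma_2)\ge\ex(\Gamma)-7$. So some $\Gamma_i$ satisfies ($\beta$) with $D_i$. In either case there is a smaller counterexample.
\end{proof}

\begin{lemma}\label{extend}
\begin{itemize}
\item[(i)] Some element of $M$ is extendable.
\item[(ii)] If $G$ is a framework for $M$ with at most one loop, and $Z$ is a bracelet of $G$, then some link of $G-X(G)$ outside $Z$ is extendable.
\end{itemize}
\end{lemma}

\begin{proof}
In any $G_e$, every vertex has at least four neighbours. Breadth-first search therefore finds a subgraph of size $O(\log r)$ with more edges than vertices. So some element $e_0$ lies in a circuit $C$ of size $O(\log r)$.

For (i), put $G=G_{e_0}$ and $X=Z=\emptyset$. For (ii), put $X=X(G)$. Let $S$ be the set of vertices of $G$ incident with fewer than six edges. In (ii), $S$ is empty. In (i), $\delta(v)+e_0$ is a cocircuit for each $v\in S$, so $v$ meets $C-e_0$. Hence $|S|=O(\log r)$. If possible, choose a blocking set $W$ of size at most $4$, taking $W=X$ when $X\ne\emptyset$.

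Suppose first that $W$ exists and that no two of its vertices have six common neighbours. By this and the girth, only boundedly many vertices are incident with two edges that are loops or end in $W$. Let $\Gamma$ be $G-W$ with its loops deleted. It is balanced, and all but $O(\log r)$ of its vertices have degree at least $5$. Lemmas~\ref{findthick} and~\ref{thick} give the required element.

Otherwise, let $Q=\emptyset$ if $W$ does not exist, and let $Q\subseteq W$ be a pair with six common neighbours if it does. Note that $|Q\cup X|\le3$.

\begin{claim}
There is a link $f\notin Z$ of $G-(Q\cup X)$ such that $G\del f$ is $4$-connected and $f$ lies in a circuit consisting of links of $G-Q$.
\end{claim}

\begin{proof}[Subproof.]
All but boundedly many vertices outside $S$ meet at least three links of $G-(Q\cup X)$. So $G-(Q\cup X\cup S)$ has more than $r+1$ links.

In (i), these links contain a circuit, which contains a cycle. If an edge of that cycle has a parallel edge, take it as $f$. Otherwise we use Mader's theorem~\cite{Mader}: in a simple $4$-connected graph, every cycle has a vertex of degree four or an edge whose deletion preserves $4$-connectivity. Vertices outside $S$ have at least five neighbours, so this gives $f$.

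In (ii), $G$ is $5$-connected and $|Z|\le r$. As $G-Q$ is $3$-connected, the restriction of $M$ to its links has at most one coloop, by Lemma~\ref{sep}. So again $f$ exists.
\end{proof}

Apply Lemma~\ref{weak} to $G\del f$ and $G_f$, deleting $e_0$ from $G_f$ in (i). If $Q=\emptyset$, then $G\del f$ has no blocking set of size $3$. If $Q\ne\emptyset$, then $(G\del f)-v$ contains $K_{2,4}$ for each $v\notin Q$. So each $v\notin Q$ has the same star as some vertex $v'$ of the second framework, and $(G\del f)-v$ is connected and unbalanced. Hence $E(G_f-v')$ spans $f$ unless $v$ is an end of $f$.

Each link $uv\ne f$ of $G-Q$ joins $u'$ to $v'$ in $G_f$, and these links span $f$. So $E(G_f-x)$ also spans $f$ for every vertex $x$ not of the form $v'$. Thus $f$ is extendable.
\end{proof}

\section{The $6$-connected excluded minors}

By Lemmas~\ref{extend}(i) and~\ref{loops}, $M$ has a framework $G$ with at most one loop. If $f$ is an extendable link of $G-X(G)$, then $f$ lies in two stars of $G_f^+$ by Lemma~\ref{fixed}, so $G_f^+$ is loopless. By Lemma~\ref{extend}(ii), we may therefore choose $G$ to be loopless. Applying that lemma again, with $Z$ a bad bracelet of $G$, gives a second loopless framework for $M$.

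Let $X=X(G)$, let $U=V(G)-X$, and let $F=E(G[U])$. By Lemma~\ref{fixed}, we may regard $U$ as a set of vertices in every loopless framework, with the same incident edges. As there are two such frameworks, $X$ is non-empty. So $|X|\in\{2,3\}$, and $G[U]$ is balanced and $2$-connected. Call an edge {\em outer} if it has no end in $U$. There are at most three outer edges.

Partition the edges with exactly one end in $U$ into {\em classes}, where two edges are in the same class if they are parallel in $M/F$. Consider any loopless framework. The rank formula for connected subgraphs shows that the edges of a class have a common end outside $U$, and that three classes have rank two in $M/F$ if and only if they have the same end. Thus each loopless framework partitions the classes into $|X|$ non-empty blocks.

\begin{lemma}\label{four}
There are exactly four classes. A loopless framework is determined by its partition, whose block sizes are $(2,2)$ or $(2,1,1)$.
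\end{lemma}

\begin{proof}
If $|X|=2$, then each block has at least two classes, as otherwise there is a blocking vertex. If $|X|=3$, then two blocks in $G$ are singletons, by Lemma~\ref{pairs}. The third is not a singleton, as otherwise the outer edges contain a cocircuit. So there are at least four classes. A block with three or more classes is a block in every loopless framework. Hence, if there were five or more classes, all loopless frameworks would have the same partition.

It remains to see that the partition determines the ends of the outer edges. This is clear when $|X|=2$. When $|X|=3$, let $a$ and $b$ be the vertices with singleton blocks, and let $w$ be the third vertex. An outer edge joins $w$ to $a$ if and only if it is spanned by $F$ and the classes at $w$ and $a$. The same holds for $b$, and all other outer edges join $a$ to $b$.
\end{proof}

Form a graph $H$ from $G[U]$ by adding terminals $t_1,\ldots,t_4$, where the edges of the $i$th class join their ends in $U$ to $t_i$. Any three classes have rank three in $M/F$. So, by (F4), the cycle matroid of each $H-t_i$ is a restriction of $M$. In particular, $H$ has girth at least $6$, and at most six vertices are adjacent to two or more terminals. Every vertex in $U$ has degree at least $6$.

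\begin{lemma}\label{many}
At least $3r/2-O(1)$ edges of $F$ are extendable. Moreover, every subgraph of $H[U]$ with minimum degree at least $4$ has a vertex that is incident, in $H$, with five extendable edges of $F$.
\end{lemma}

\begin{proof}
The neighbours of a set are taken in $H$ and lie outside that set.

\begin{claim}\label{six}
If $S\subseteq U$ is non-empty, and some vertex of $U-S$ has at most one neighbour in $S$, then $S$ has at least six neighbours.
\end{claim}

\begin{proof}[Subproof.]
Suppose that $S$ has $k$ neighbours, and let $A$ be the set of edges meeting $S$. Either $A$ avoids a terminal, or two of the neighbours coincide in $G$. In both cases $r(A)\le|S|+k-1$. Also $r(E(M)-A)\le r-|S|$, so $\lambda(A)\le k-1$. Both sides have at least five elements, so $k\ge6$.
\end{proof}

Call $e=ab\in F$ {\em thin} if some set of at most three other vertices separates $a$ from $b$ in $H\del e$.

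\begin{claim}\label{notthin}
Every edge $e=ab\in F$ that is not thin is extendable.
\end{claim}

\begin{proof}[Subproof.]
By Lemma~\ref{thick}, we may assume that $e$ is not thick in any $H-t_i$. Then each terminal lies in a set of four vertices separating $a$ from $b$ in $H\del e$, and four is the minimum size of such a set. By submodularity, the intersection $S$ of the four corresponding sides containing $a$ has four neighbours in $H\del e$. Now $S\subseteq U$, and $S$ contradicts~\ref{six}.
\end{proof}

\begin{claim}\label{five}
If $S\subseteq U$ is non-empty and $S\cup\{t_i,t_j\}$ has at most four neighbours, where $i\ne j$, then $|S|\ge5$.
\end{claim}

\begin{proof}[Subproof.]
If $S=\{s\}$, then $s$ is adjacent to both terminals and to all four neighbours. By the girth, $t_i$ and $t_j$ have degree one. Then $E(H-t_i-t_j)$ has rank less than $r$ and omits at most five elements of $M$, which is impossible. So $S$ has two vertices. By the girth they have at least ten other neighbours, and hence $|S|\ge5$.
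\end{proof}

A {\em split} is a partition $(S,Y,R)$ of $U$ in which $S$ and $R$ are non-empty, $|Y|\le4$, and $Y$ separates $S$ from $R$ in $H$. By~\ref{six}, $|Y|=4$, and $S$ and $R$ are adjacent to complementary pairs of terminals. By~\ref{five}, $|S|,|R|\ge5$.

Suppose that $Y$ shows an edge $ab$ to be thin. By~\ref{six}, there are two terminals on each side, so $Y\subseteq U$. By~\ref{five}, there are at least five non-terminals on each side. Thus both $Y+a$ and $Y+b$ are middle parts of splits.

Consider two splits $(S,Y,R)$ and $(S',Y',R')$. No side of either is contained in the middle part of the other. So, after possibly reversing one, both $S\cap S'$ and $R\cap R'$ are non-empty. Define their {\em meet} and {\em join} to be the partitions
\[(S\cap S',\,Y_1,\,R\cup R')\quad\text{and}\quad(S\cup S',\,Y_2,\,R\cap R')\]
of $U$. Then $|Y_1|+|Y_2|=8$. Applying~\ref{six} to $S\cap S'$ and $R\cap R'$ shows that $|Y_1|=|Y_2|=4$, and that $S$ and $S'$ are adjacent to the same two terminals. Orient every split so that its first part is adjacent to $t_1$. We have shown that the splits are then closed under meets and joins.

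Suppose that there are thin edges. Then some vertex $x$ lies in the first part of every split, and some vertex $y$ lies in the last part of every split. No three vertices separate $x$ from $y$, since a side with at most two terminals would violate~\ref{six}. So there are four internally disjoint paths from $x$ to $y$, and every thin edge lies on one of them. Hence there are at most $r+O(1)$ thin edges. Since $|F|\ge5r/2-O(1)$, the first assertion follows from~\ref{notthin}.

Let $K$ be the vertex set of a counterexample to the second assertion. By the girth, $|K|\ge26$. Each vertex of $K$ that is adjacent to at most one terminal meets a thin edge, and so lies in the middle part of a split.

Call a split $(S,Y,R)$ {\em small} if $|S\cap K|\le1$. If it is not small, then $|S\cap K|\ge10$. Indeed, two vertices cannot both be adjacent to all of $Y$, so $S\cap K$ contains an edge. Its ends have six further neighbours in $K$. At least two of these lie in $S$, and each of those has three more neighbours in $K$. By the girth these $14$ vertices are distinct, and at most four lie in $Y$.

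It follows that the join of two small splits is small. So at most five vertices of $K$ lie in middle parts of small splits. Since $|K|>5+6$, some split $(S,Y,R)$ is not small. Choose it with $S$ minimal. At most one vertex of $S$ is adjacent to two terminals. So some $c\in S\cap K$ lies in the middle part of a split $(S',Y',R')$, but in the middle part of no small split. The meet of these two splits has $c$ in its middle part, so it is not small. This contradicts the minimality of $S$.
\end{proof}

At most one vertex is adjacent to three or more terminals, and its neighbours in $U$ are adjacent to at most one terminal. Deleting it from $H[U]$ leaves minimum degree at least $4$. So some vertex of $U$ meets five extendable edges of $F$.

Let $\cG$ be the set of frameworks $G_f^+$ with $f\in F$ extendable. A bracelet has at most two edges at any vertex. Hence three members of $\cG$ have pairwise different sets of bad bracelets. Each member of $\cG$ has a {\em type}, namely the pairing of the terminals in which its blocks of size two are pairs.

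\begin{lemma}\label{types}
There is a set $P$ of $|X|-2$ outer edges such that, for each member of $\cG$, the bad bracelets are the bad sets $L\cup P$ in which $L$ is a linkage of $H$ of the same type as that member. All three types occur in $\cG$.
\end{lemma}

\begin{proof}
The second assertion follows from the first, and the first is clear when $|X|=2$. Suppose that $|X|=3$, and write $G_{ij}$ for the member with block $\{i,j\}$. Call an outer edge {\em full} if it is spanned by no $E(H-t_i)$. In every member of $\cG$, each full edge joins the two vertices with singleton blocks.

Consider a bad bracelet of, say, $G_{12}=G_f^+$. One of its cycles, $C$, avoids the vertex with block $\{1,2\}$. Being unbalanced, $C$ contains both $t_3$ and $t_4$, and uses an outer edge $p$. The other cycle is a path of $H$ from $t_1$ to $t_2$. If $C$ avoided $U$, then we could reroute that path to avoid $f$, as $G[U]$ is $2$-connected. This would contradict (F1). So the bracelet is $L+p$ for a linkage $L$.

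By~\eqref{axiom}, neither $E(H-t_3)$ nor $E(H-t_4)$ spans $p$. As $C$ is unbalanced, $E(H-t_1-t_2)$ does not span $p$. By~\eqref{axiom} again, $E(H-t_1-t_2)+p$ spans no edge at $t_1$ or $t_2$. By the exchange property, $p$ is full. Conversely, a linkage of this type together with a full edge is always a bracelet.

It remains to show that there is only one full edge. As $|\cG|\ge3$, we may assume that $G_{12},G_{13}\in\cG$. Two full edges, together with $F$ and the fourth class, would span the second class according to $G_{13}$, but not according to $G_{12}$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{main-frame} and~\ref{main-lifted}]
Let $N=(M/P)|E(H)$. By Lemma~\ref{types} and (F3), each $H_\tau$ is a framework for $N$, and $N$ has bad linkages of each type. Moreover, each extendable edge of $F$ lies in all the bad linkages of some type.

Let $L_1,L_2,L_3$ be bad linkages of the three types, each with as few edges as possible. By (F1), rerouting one path of a bad linkage gives a bad linkage. So the paths of $L_i$ are induced. Also, by the girth, a vertex outside $L_i$ has at most one neighbour on each path. If there were any vertices outside $L_i$, they would induce a subgraph of minimum degree at least $4$. By Lemma~\ref{many}, one of them would meet five edges of the other two linkages, which is impossible. Thus each $L_i$ is rigid. In particular, all bad linkages have the same size, so $L_i$ may be taken to be any bad linkage of its type.

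Delete the edges of $H$ that lie in no $L_i$, and contract those that lie in all three. Let $H'$ be the resulting graph, and let $N'$ be the corresponding minor of $N$. The terminals remain distinct, and the three linkages remain rigid and bad. Every edge of $H'$ lies in one or two of them, so $H'$ is simple. By Lemma~\ref{many}, $|E(H')|-|V(H')|\ge r/2-O(1)$, so $|V(H')|\ge14$. By (F3) and Lemma~\ref{key}, $N'\notin\cM$. Therefore $N'=M$, which means that $H'=H$ and there are no outer edges.

Every non-terminal has degree at least $6$, so $L_1,L_2,L_3$ partition $E(H)$. This holds for every choice of the $L_i$. Hence they are the only bad linkages.

Each vertex lies on one path of each $L_i$, and moving along an edge changes exactly two of these three paths. Such a move preserves the property that the three paths have a common terminal, and it changes that terminal. The terminals have this property, so all vertices do. Let $V_i$ be the set of vertices whose common terminal is $t_i$. These sets are stable, and $V_i\cup V_j$ induces the path from $t_i$ to $t_j$. So $H$ is a Kempe graph.

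Finally, $H_\tau$ is a framework for both $M$ and $M(H,\{L_1,L_2,L_3\})$. Each of its cycles and bracelets either is a linkage or avoids a terminal of $H$, and so has the same rank in both matroids. By Theorem~\ref{BFS}, the two matroids are equal. The converse is given by Theorem~\ref{construction}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{threshold}]
Lemma~\ref{exist} and Theorem~\ref{construction} give the second assertion, and hence infinitely many $6$-connected excluded minors. In a Kempe graph, the six edges at a non-terminal contain a cocircuit. So, by Theorems~\ref{main-frame} and~\ref{main-lifted}, no sufficiently large excluded minor is $7$-connected.
\end{proof}

\end{document}
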